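\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{pf}{\noindent\textbf{Proof}\ }{\hfill$\square$\bigskip}

\begin{document}

\title{The maximal length of a Toda orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S(t)$ be an orbit of the Toda flow on real symmetric $n\times n$ matrices, with lower left $(n-k)\times k$ block $S_{21}(t)$. The integral of $\|S_{21}(t)\|$ over $\R$ is the length of the gradient curve by which the flow finds an invariant subspace of dimension $k$. We show that this length never exceeds $\frac\pi2k(n-k)$, and that the constant is optimal for every simple spectrum and every Schatten norm. The bound yields estimates for the Toda and $QR$ algorithms which involve neither the spectrum nor the initial subspace. For Jacobi matrices we prove an exact identity for collisions, and place the maximal length between $O(nk^{3/4})$ and a multiple of the maximal number of $k$-sets of $n$ points in the plane.
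\end{abstract}
\bigskip

\textit{Keywords:} Toda flows, gradient trajectories, principal angles, $QR$ algorithm, $k$-sets
\medskip

\textit{Mathematical subject classification:} Primary 37J35, Secondary 65F15, 52C30

\section{Introduction}

Moser \cite{M} showed that the particles of the finite Toda lattice eventually move freely, or equivalently that the associated Jacobi matrix converges to a diagonal one. Through the work of Symes \cite{S} and of Deift, Nanda and Tomei \cite{DNT}, this became a fact about the computation of eigenvalues: the flow is defined on all symmetric matrices, and it interpolates the $QR$ algorithm. Its behavior for large times is governed by the gaps in the spectrum. Before that regime sets in, however, an orbit may visit many equilibria and stay near each one for as long as we please. It is natural to ask how far it can travel.

To state the question, let $S_\ell$ be the strictly lower triangular part of a real symmetric matrix $S$, and let $\Pi S=S_\ell-S_\ell^T$. The \textsl{Toda flow} is
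\[
S'(t)=[\,S(t),\Pi S(t)\,],\qquad S(0)=S .
\]
Fix $1\le k<n$, and write $S(t)$ in $2\times 2$ block form with $S_{11}(t)$ of order $k$. Define the \textsl{length} of the orbit at level $k$ by
\[
\mathcal L_k(S)=\int_{-\infty}^{\infty}\|S_{21}(t)\|\,dt .
\]
Here $\|\cdot\|$ is any Schatten norm, so it lies between the operator norm $\|\cdot\|_\infty$ and the trace norm $\|\cdot\|_1$. For the Frobenius norm $\|\cdot\|_2$, this is the Riemannian length of the curve $e^{tS}\R^k$ in the Grassmannian. That curve is a gradient line of the Rayleigh quotient $P\mapsto\frac12\tr SP$, where a subspace is identified with its orthogonal projection $P$. It is also the continuous form of subspace iteration.

The classical identity $(\tr S_{11})'=2\|S_{21}\|_2^2$ controls the integral of the square of the speed, but not the length. Finiteness of the length follows from {\L}ojasiewicz's inequality \cite{Lo}, with a constant depending on $S$. The general theory of D'Acunto and Kurdyka \cite{DK} for polynomial gradients on algebraic sets removes the dependence on $S$, at the price of a bound which is at least exponential in $n$. Gupta, Balakrishnan and Ramdas \cite{GBR} found the correct order of growth for some classes of functions on Euclidean space, such as convex quadratics. We have not seen the extremal problem for the Rayleigh quotient stated in print, and we know of no earlier polynomial bound. It turns out to have an exact answer.

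Write the eigenvalues of $S$ as $\lambda_1\ge\dots\ge\lambda_n$.

\begin{thm}\label{upper}
Every real symmetric $n\times n$ matrix $S$ satisfies
\[
\mathcal L_k(S)\le\frac\pi2\,k(n-k).
\]
\end{thm}

Suppose now that the spectrum is simple. As $t\to\pm\infty$, the subspace $e^{tS}\R^k$ tends to the span of the eigenvectors labeled by a set $I^\pm=\{i_1^\pm<\dots<i_k^\pm\}$, and $i_j^+\le i_j^-$ for all $j$. We call $I^-$ and $I^+$ the \textsl{ends} of the orbit.

\begin{thm}\label{sharp}
Fix $\lambda_1>\dots>\lambda_n$ and sets $I^\pm$ with $i_j^+\le i_j^-$ for all $j$. Over all matrices $S$ with this spectrum and these ends,
\[
\sup\mathcal L_k(S)=\frac\pi2\sum_{j=1}^k(i_j^--i_j^+).
\]
In particular, the constant in Theorem \ref{upper} is optimal for every simple spectrum and every Schatten norm.
\end{thm}

The sum is the difference between the Morse indices of the two ends. Thus each unit of index pays for at most a right angle.

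The Toda algorithm deflates a matrix once $S_{21}$ is small. Its running time on random matrices was studied by Pfrang, Deift and Menon \cite{PDM}. The theorems above give estimates for the worst case.

\begin{cor}\label{time}
Let $\varepsilon>0$.
\begin{enumerate}
\item The set of times at which $\|S_{21}(t)\|\ge\varepsilon$ has measure at most $\frac\pi2k(n-k)/\varepsilon$. For some $S$, its measure exceeds $0.65\,k(n-k)/\varepsilon$.
\item At most $\frac\pi2k(n-k)\sqrt{1+\varepsilon^{-2}}$ of the unshifted $QR$ iterates $A$ of a positive definite matrix satisfy $\|A_{21}A_{11}^{-1}\|_\infty\ge\varepsilon$.
\end{enumerate}
\end{cor}

Orbits of the Toda lattice itself are shorter. Recall that a \textsl{Jacobi matrix} is a symmetric tridiagonal matrix whose entries $b_l=S_{l+1,l}$ are positive. For such a matrix $\mathcal L_k=\int b_k\,dt$. A \textsl{$k$-set} of a finite planar set is a subset of size $k$ which is strictly separated from the other points by a line. Let $\kappa(n,k)$ be the largest number of $k$-sets of a set of $n$ points.

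\begin{thm}\label{jacobi}
Over all $n\times n$ Jacobi matrices $S$,
\[
\frac\pi4\,\kappa(n,k)-\frac\pi2\ \le\ \sup\mathcal L_k(S)\ \le\ \sqrt{8\pi}\;n^{1/4}\big(k(n-k)\big)^{3/4}.
\]
\end{thm}

This falls short of determining the order of growth for Jacobi matrices. For $k\le n/2$, T\'oth \cite{T} proved $\kappa(n,k)\ge n\,e^{\Omega(\sqrt{\log k})}$, so no bound linear in $n$ can hold uniformly in $k$. In the other direction, a bound $o(nk^{1/3})$ for the length would improve Dey's estimate \cite{D} for $k$-sets.

Monotone quantities for Toda flows have a long history. Lagarias \cite{La} and Deift, Rivera, Tomei and Watkins \cite{DRTW} proved monotonicity of Ritz values. Leite and Tomei \cite{LT} used partial traces, which pair a spectral projection with a diagonal matrix, as Lyapunov functions. We split such a trace into the eigenvalues of a compressed spectral projection, and measure each of them by an angle. In Section 2 we find that at most $k(n-k)$ of these angles move, and that their sum grows at least as fast as the length. In Section 3 we construct orbits which follow a maximal chain of equilibria. That the equilibria are connected according to the Bruhat order is known \cite{CSS}, but our construction is explicit and does not use this. Section 4 treats Jacobi matrices. There we use a quadratic functional in the spirit of Glimm's interaction potential \cite{G}, followed by a continuous version of the count of short and long edges from the early work on $k$-sets \cite{Lv,ELSS}.

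\section{Angles along an orbit}

Write $S=Q_0^T\Lambda Q_0$, with $Q_0$ orthogonal and $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. Factor $e^{t\Lambda}Q_0=Q(t)R(t)$, where $Q(t)$ is orthogonal and $R(t)$ is upper triangular with positive diagonal. The solution of the Toda flow \cite{S,DNT} is
\begin{equation}\label{solution}
S(t)=Q(t)^T\Lambda\,Q(t),\qquad Q'(t)=Q(t)\,\Pi S(t).
\end{equation}
The first $k$ columns of $Q(t)$ span a subspace $H(t)=e^{t\Lambda}H(0)$. Every $k$-dimensional subspace occurs as $H(0)$ for some $Q_0$. If $P=P(t)$ is the orthogonal projection onto $H(t)$, then $S_{21}(t)$ is the matrix of
\[
(I-P)\Lambda P\colon H(t)\to H(t)^\perp
\]
in the bases given by the columns of $Q(t)$.

We need an orthonormal frame which moves perpendicularly to $H(t)$. Let the columns of $Y_0$ be an orthonormal basis of $H(0)$, and set $Z=e^{t\Lambda}Y_0$. Solve the linear equation $G'=-(Z^TZ)^{-1}Z^T\Lambda Z\,G$ with $G(0)=I$, and set $Y=ZG$. Then $Y$ is real analytic, its columns span $H(t)$, and
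\begin{equation}\label{frame}
Y'=(I-P)\Lambda Y .
\end{equation}
Hence $(Y^TY)'=0$, so $Y^TY=I$ and $P=YY^T$.

For $J\subset\{1,\dots,n\}$, let $V_J$ be the span of the canonical vectors $e_i$, $i\in J$. For $1\le m<n$, let $E_m$ be the orthogonal projection onto $V_{\{1,\dots,m\}}$, and let $g_m=\lambda_m-\lambda_{m+1}\ge0$. Then
\begin{equation}\label{layers}
\Lambda=\lambda_nI+\sum_{m=1}^{n-1}g_mE_m .
\end{equation}
The $k\times k$ matrix $M_m=Y^TE_mY$ is symmetric and analytic in $t$, with spectrum in $[0,1]$. By Rellich's theorem, it has analytic eigenvalues $x_{mj}(t)$ and analytic orthonormal eigenvectors $v_{mj}(t)$, $j=1,\dots,k$. Define
\[
\theta_{mj}=\arcsin\sqrt{x_{mj}}\in[0,\pi/2],\qquad
s_{mj}=\sin\theta_{mj}\cos\theta_{mj},\qquad
\Theta=\sum_{m,j}\theta_{mj}.
\]
The number $\Theta$ is a continuous function of the subspace $H(t)$. Call the pair $(m,j)$ \textsl{active} if $x_{mj}$ is neither identically $0$ nor identically $1$.

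\begin{lem}\label{count}
If $(m,j)$ is active, then $0<x_{mj}(t)<1$ for all $t$. There are at most $k(n-k)$ active pairs.
\end{lem}

\begin{pf}
The multiplicities of $1$ and $0$ as eigenvalues of $M_m$ are the dimensions of $H(t)\cap\operatorname{ran}E_m$ and $H(t)\cap\ker E_m$. They do not depend on $t$, since $e^{t\Lambda}$ commutes with $E_m$. An active branch equals $0$ or $1$ only on a discrete set of times. So the inactive branches account for these multiplicities at almost every time, and therefore at every time. This proves the first claim.

The two dimensions are at least $k+m-n$ and $k-m$, respectively. For a given $m$, this leaves at most $\min(k,n-k,m,n-m)$ active pairs. These minima are the sizes of the diagonals of a $k\times(n-k)$ array, so
\begin{equation}\label{diagonals}
\sum_{m=1}^{n-1}\min(k,n-k,m,n-m)=k(n-k).
\end{equation}
\end{pf}

\begin{prop}\label{angles}
For all $m$ and $j$, we have $\theta_{mj}'\ge g_m\,s_{mj}$.
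\end{prop}

\begin{pf}
Both sides vanish for an inactive pair. For an active pair, drop the indices and let $y=Yv$. Split this unit vector as $y=y_++y_-$, with $y_+=Ey$. Then $|y_+|^2=x$ and $|y_-|^2=1-x$. Since $PEy=YMv=xy$,
\[
(I-P)Ey=(1-x)\,y_+-x\,y_- .
\]
Using (\ref{frame}) and the fact that $\Lambda$ commutes with $E$, we obtain
\begin{align*}
x'=v^TM'v&=2\,\langle (I-P)Ey,\Lambda y\rangle\\
&=2(1-x)\langle y_+,\Lambda y_+\rangle-2x\langle y_-,\Lambda y_-\rangle\\
&\ge 2x(1-x)(\lambda_m-\lambda_{m+1}).
\end{align*}
By Lemma \ref{count}, we may divide by $2\sqrt{x(1-x)}=2s$. The left side becomes $\theta'$ and the right side becomes $g_ms$.
\end{pf}

\begin{prop}\label{speed}
Along every orbit, $\|S_{21}(t)\|_1\le\Theta'(t)$.
\end{prop}

\begin{pf}
Let $B_m=(I-P)E_mP$. Since $(B_mY)^T(B_mY)=M_m-M_m^2$, the vectors $B_mYv_{mj}$ are mutually orthogonal, with norms $s_{mj}$. So there is a singular value decomposition
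\begin{equation}\label{svd}
B_m=\sum_{j:\ (m,j)\ \mathrm{active}}s_{mj}\,z_{mj}\,y_{mj}^T ,
\end{equation}
where the $y_{mj}=Yv_{mj}$ are orthonormal in $H(t)$ and the $z_{mj}$ are orthonormal in $H(t)^\perp$. By (\ref{layers}), $(I-P)\Lambda P=\sum_mg_mB_m$. The triangle inequality and Proposition \ref{angles} give
\[
\|S_{21}\|_1\le\sum_{m,j}g_ms_{mj}\le\sum_{m,j}\theta_{mj}' .
\]
\end{pf}

Each active angle increases by at most $\pi/2$. Theorem \ref{upper} therefore follows from Proposition \ref{speed} and Lemma \ref{count}.

From (\ref{frame}),
\begin{equation}\label{proj}
P'=(I-P)\Lambda P+P\Lambda(I-P).
\end{equation}
As $P'$ is integrable, $P(t)$ converges when $t\to\pm\infty$. The limits are equilibria of (\ref{proj}), that is, projections onto invariant subspaces of $\Lambda$. For a simple spectrum, these subspaces are of the form $V_{I^\pm}$.

At the subspace $V_J$, the matrix $M_m$ is a projection of rank $|J\cap\{1,\dots,m\}|$. The traces $\tr M_m$ are nondecreasing, which gives $i_j^+\le i_j^-$. Moreover $\Theta(V_J)=\frac\pi2\sum_{i\in J}(n-i)$, and hence
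\begin{equation}\label{ends}
\mathcal L_k(S)\le\Theta(V_{I^+})-\Theta(V_{I^-})=\frac\pi2\sum_{j=1}^k(i_j^--i_j^+).
\end{equation}

\section{Long orbits}

For $n=2$ and $\lambda_1-\lambda_2=g>0$, a nonconstant orbit satisfies
\[
|S_{21}(t)|=\frac{g}{2\cosh g(t-t_0)}
\]
for some $t_0$. Its length is $\pi/2$, whatever the value of $g$. Long orbits are made of many such exchanges, well separated in time. For $n=4$ and $k=2$, the orbits constructed below pass successively near the subspaces labeled by
\[
\{3,4\},\quad\{2,4\},\quad\{1,4\},\quad\{1,3\},\quad\{1,2\},
\]
and their lengths tend to $2\pi$.

\begin{lem}\label{visits}
Let $S_L$ be a family of symmetric matrices, with associated subspaces $H_L(t)$. Let $t_0<\dots<t_r$, and suppose that $H_L(Lt_s)\to V_{J_s}$ as $L\to\infty$, where $J_s\ne J_{s+1}$ for $0\le s<r$. Then $\liminf_{L}\mathcal L_k(S_L)\ge r\pi/2$.
\end{lem}

\begin{pf}
Take $i\in J_s\setminus J_{s+1}$, and unit vectors in $H_L(Lt_s)$ which converge to $e_i$. Write such a vector as $Y(Lt_s)v$, and consider the spherical curve $Y(t)v$. By (\ref{frame}), its speed is at most $\|S_{21}(t)\|_\infty$. At time $Lt_{s+1}$ it lies in $H_L(Lt_{s+1})$, and so its inner product with $e_i$ tends to zero. Its length on $[Lt_s,Lt_{s+1}]$ is thus at least $\pi/2-o(1)$. Now add over $s$.
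\end{pf}

\begin{prop}\label{long}
With the data of Theorem \ref{sharp}, let $D=\sum_j(i_j^--i_j^+)$. There are matrices $S_L$, with the given spectrum and ends, such that $\mathcal L_k(S_L)\to D\pi/2$.
\end{prop}

\begin{pf}
For $i_j^+\le i<i_j^-$, set
\[
t_{ji}=\sum_{p<j}(i_p^--i_p^+)+(i_j^--i).
\]
These numbers take each of the values $1,\dots,D$ exactly once. Define $w_{ji}$, for $i_j^+\le i\le i_j^-$, by $w_{j,i_j^-}=0$ and $w_{ji}=w_{j,i+1}-t_{ji}g_i$. Let
\[
h_j=\sum_{i=i_j^+}^{i_j^-}e^{Lw_{ji}}e_i .
\]
The first nonzero coordinates of $h_1,\dots,h_k$ are in distinct positions, and so are the last ones. These vectors therefore span a subspace $H_L(0)$ of dimension $k$, and the corresponding orbit has ends $I^-$ and $I^+$.

The coordinates of $e^{Lt\Lambda}h_j$ are $\exp L(w_{ji}+t\lambda_i)$, and
\[
(w_{ji}+t\lambda_i)-(w_{j,i+1}+t\lambda_{i+1})=(t-t_{ji})\,g_i .
\]
Since $t_{ji}$ is strictly decreasing in $i$, there is a unique largest coordinate unless $t$ is one of the times $t_{ji}$. Its position $i_j(t)$ starts at $i_j^-$ and drops by one at each of these times, until it reaches $i_j^+$.

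While the $j$-th position is moving, the earlier ones are at $i_p^+<i_j^+$ and the later ones are at $i_p^->i_j^-$. The $k$ positions are therefore always distinct. For $t$ not an integer, the normalized vectors $e^{Lt\Lambda}h_j$ converge to the distinct canonical vectors $e_{i_j(t)}$. Thus $H_L(Lt)\to V_{J(t)}$, where $J(t)=\{i_1(t),\dots,i_k(t)\}$.

The set $J(t)$ changes at each of the times $1,\dots,D$. Apply Lemma \ref{visits} with $t_s=s+\frac12$, $0\le s\le D$, and compare with (\ref{ends}).
\end{pf}

This proposition and (\ref{ends}) prove Theorem \ref{sharp}. The value $D=k(n-k)$ corresponds to $I^+=\{1,\dots,k\}$ and $I^-=\{n-k+1,\dots,n\}$.

\bigskip
\noindent\textbf{Proof of Corollary \ref{time}}
The upper bound in (1) is Markov's inequality applied to Theorem \ref{upper}. For the lower bound, use the orbits of Proposition \ref{long} with $D=k(n-k)$ and with all gaps equal to $g=4\varepsilon$.

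Consider the time $Lt_{ji}+u$, for bounded $u$, and let $L\to\infty$. The line through the $j$-th spanning vector tends to the line through $e^{gu}e_i+e_{i+1}$. The other spanning vectors, once normalized, tend to distinct canonical vectors different from $e_i$ and $e_{i+1}$. Consequently $\|S_{21}\|\to g/(2\cosh gu)$, locally uniformly in $u$. This limit exceeds $\varepsilon$ on an interval of length $\operatorname{arccosh}(2)/(2\varepsilon)>0.65/\varepsilon$. For large $L$, the $D$ resulting time intervals are disjoint.

For (2), let $S$ be the logarithm of the initial matrix. The $p$-th iterate is $A=Q(p)^Te^\Lambda Q(p)$. In the basis given by the columns of $Q(p)$, the subspace $H(p)$ is $\R^k$ and $H(p+1)$ is the graph of $X=A_{21}A_{11}^{-1}$. By (\ref{proj}),
\[
\frac{\|X\|_\infty}{\sqrt{1+\|X\|_\infty^2}}=\|P(p+1)-P(p)\|_\infty\le\int_p^{p+1}\|S_{21}(t)\|_\infty\,dt .
\]
Add over $p$ and use Theorem \ref{upper}. \hfill$\square$

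\section{Collisions in the Toda lattice}

From now on $S$ is a Jacobi matrix. Its spectrum is simple, and $S(t)$ remains a Jacobi matrix. Denote the diagonal entries of $S(t)$ by $a_l$, the subdiagonal entries by $b_l$, and the columns of $Q(t)$ by $q_l$. Set $b_0=b_n=0$. The numbers $\mu_l(i)=q_l(i)^2$ form a doubly stochastic matrix, and $\mu_l$ is the spectral measure of the $l$-th particle. By Moser's theorem \cite{M}, $\mu_l$ tends to the unit mass at $i=l$ as $t\to+\infty$, and to the unit mass at $i=n+1-l$ as $t\to-\infty$.

Let $\phi_l(i)=b_l\,q_l(i)\,q_{l+1}(i)$, with $\phi_0=\phi_n=0$. The two equations in (\ref{solution}) yield
\begin{equation}\label{local}
(\lambda_i-a_l)\,\mu_l(i)=\phi_l(i)+\phi_{l-1}(i),\qquad
\mu_l'(i)=2\big(\phi_l(i)-\phi_{l-1}(i)\big).
\end{equation}
For $i<j$, define the \textsl{collision weight} of the eigenvalues $\lambda_i$ and $\lambda_j$ at the particle $l$ by
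\[
C_l(i,j)=\int_{-\infty}^\infty(\lambda_i-\lambda_j)\,\mu_l(i)\,\mu_l(j)\,dt\ \ge 0 .
\]
The integrand is a relative velocity multiplied by two densities. Let $N_l=\sum_{i<j}C_l(i,j)$. The first identity below says that, on every orbit, each pair of eigenvalues collides exactly once.

\begin{prop}\label{once}
Let $f(l)=l(n-l)$. For every Jacobi matrix,
\[
\sum_{l=1}^nC_l(i,j)=1\quad(i<j),\qquad\quad
\sum_{i<j}(j-i)\,C_l(i,j)=\frac{f(l-1)+f(l)}2\quad(1\le l\le n).
\]
\end{prop}

\begin{pf}
For $i<j$, consider
\[
T=\sum_{l<p}\big(\mu_l(i)\mu_p(j)-\mu_l(j)\mu_p(i)\big).
\]
It tends to $\pm1$ as $t\to\pm\infty$. Differentiate with the second equation in (\ref{local}), sum by parts, and then use the first equation:
\begin{align*}
T'&=2\sum_{l=1}^{n-1}\Big(\phi_l(i)\,(\mu_l+\mu_{l+1})(j)-\phi_l(j)\,(\mu_l+\mu_{l+1})(i)\Big)\\
&=2\sum_{l=1}^n\Big((\phi_l+\phi_{l-1})(i)\,\mu_l(j)-(\phi_l+\phi_{l-1})(j)\,\mu_l(i)\Big)\\
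&=2(\lambda_i-\lambda_j)\sum_{l=1}^n\mu_l(i)\mu_l(j).
\end{align*}
Integration gives the first identity.

For the second, use the partial traces $\sigma_{lm}=\sum_{p\le l}\sum_{i\le m}\mu_p(i)$. They satisfy $\sigma_{lm}'=2\sum_{i\le m}\phi_l(i)$. Since $\sum_j\lambda_j\mu_l(j)=a_l$, and since the terms with $i,j\le m$ cancel by antisymmetry,
\[
\sum_{i\le m<j}(\lambda_i-\lambda_j)\mu_l(i)\mu_l(j)=\sum_{i\le m}(\lambda_i-a_l)\mu_l(i)=\tfrac12(\sigma_{lm}+\sigma_{l-1,m})' .
\]
Along the orbit, $\sigma_{lm}$ goes from $\max(0,l+m-n)$ to $\min(l,m)$. The increment is $\min(l,n-l,m,n-m)$. Integrate, add over $m$, and use (\ref{diagonals}). Each pair $i<j$ is counted $j-i$ times on the left.
\end{pf}

\begin{lem}\label{few}
We have $N_k+N_{k+1}\le4\sqrt{nf(k)}$.
\end{lem}

\begin{pf}
Let $K_l=(f(l-1)+f(l))/2$ and $d=\lfloor\sqrt{K_l/n}\rfloor$. There are at most $nd$ pairs $i<j$ with $j-i\le d$, and each has weight $C_l(i,j)\le1$. The remaining pairs have total weight at most $K_l/(d+1)$. Hence $N_l\le2\sqrt{nK_l}$. Finally $K_k+K_{k+1}=2f(k)-1$, so $\sqrt{K_k}+\sqrt{K_{k+1}}\le2\sqrt{f(k)}$.
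\end{pf}

Collision weights do not control the speed while the angles of Section 2 are close to $0$ or $\pi/2$. But those angles are monotone, and each crosses these two ranges at most once.

\begin{prop}\label{split}
For every Jacobi matrix and every $\eta>0$,
\[
\mathcal L_k(S)\le\frac{N_k+N_{k+1}}{2\eta}+\pi\eta\,f(k).
\]
\end{prop}

\begin{pf}
Let $F_{lm}=\langle E_mq_l,q_l\rangle=\sum_{i\le m}\mu_l(i)$. Writing $\lambda_i-\lambda_j$ as a sum of gaps, we find
\begin{equation}\label{gini}
N_l=\int_{-\infty}^\infty\sum_mg_m\,F_{lm}(1-F_{lm})\,dt .
\end{equation}
The vector $q_k$ lies in $H(t)$ and $q_{k+1}$ lies in $H(t)^\perp$. By (\ref{layers}) and (\ref{svd}),
\[
b_k=\langle q_{k+1},\Lambda q_k\rangle\le\sum_{(m,j)\ \mathrm{active}}g_m\,s_{mj}\,|\langle z_{mj},q_{k+1}\rangle|\,|\langle y_{mj},q_k\rangle| .
\]

Consider first the terms with $s_{mj}<\eta$. Each is at most $\theta_{mj}'$, by Proposition \ref{angles}. The set of $\theta\in[0,\pi/2]$ with $\sin\theta\cos\theta<\eta$ has measure at most $\pi\eta$, and each $\theta_{mj}$ is nondecreasing. By Lemma \ref{count}, these terms contribute at most $\pi\eta f(k)$ to the integral of $b_k$.

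For the other terms, $s_{mj}\le s_{mj}^2/\eta$. Their sum is at most
\[
\frac1{2\eta}\sum_{m,j}g_ms_{mj}^2\big(\langle y_{mj},q_k\rangle^2+\langle z_{mj},q_{k+1}\rangle^2\big)
=\frac1{2\eta}\sum_mg_m\big(|B_mq_k|^2+|B_m^Tq_{k+1}|^2\big).
\]
The vector $B_mq_k$ is the projection of $E_mq_k$ onto $H(t)^\perp$, which is contained in $q_k^\perp$. Therefore
\[
|B_mq_k|^2\le|E_mq_k|^2-\langle E_mq_k,q_k\rangle^2=F_{km}(1-F_{km}).
\]
Likewise $H(t)\subset q_{k+1}^\perp$ gives $|B_m^Tq_{k+1}|^2\le F_{k+1,m}(1-F_{k+1,m})$. Integrate and apply (\ref{gini}).
\end{pf}

By Lemma \ref{few} and Proposition \ref{split}, for every $\eta>0$,
\[
\mathcal L_k(S)\le\frac{2\sqrt{nf(k)}}{\eta}+\pi\eta f(k).
\]
The minimum of the right side is $\sqrt{8\pi}\,n^{1/4}f(k)^{3/4}$, which is the upper bound in Theorem \ref{jacobi}. It remains to turn $k$-sets into length.

\begin{prop}\label{ksets}
There are Jacobi matrices $S_L$ such that
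\[
\liminf_{L\to\infty}\mathcal L_k(S_L)\ge\frac\pi4\,\kappa(n,k)-\frac\pi2 .
\]
\end{prop}

\begin{pf}
Take $n$ points $(\lambda_i,w_i)$ with $\kappa(n,k)$ $k$-sets. After a rotation and a relabeling, we may assume that $\lambda_1>\dots>\lambda_n$. The separating lines may be chosen nonvertical. Replacing $w$ by $-w$ if necessary, at least half of the $k$-sets lie above their lines. We obtain distinct sets $J_0,\dots,J_r$, with $r+1\ge\kappa(n,k)/2$, and numbers $t_0<\dots<t_r$, such that $J_s$ labels the $k$ largest values of $w_i+t_s\lambda_i$. These $k$ values are strictly larger than the others.

Let $q$ have coordinates $e^{Lw_i}$, and let $Q_0$ be obtained by the Gram--Schmidt process from $q,\Lambda q,\dots,\Lambda^{n-1}q$. Then $S_L=Q_0^T\Lambda Q_0$ is a Jacobi matrix \cite{DNT}. The subspace $H_L(Lt)$ is spanned by $e^{Lt\Lambda}\Lambda^pq$, $0\le p<k$. By Vandermonde's formula, its Pl\"ucker coordinate labeled by $J$ is, up to sign,
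\[
\prod_{\substack{i,j\in J\\ i<j}}(\lambda_i-\lambda_j)\ \cdot\ \exp\Big(L\sum_{i\in J}(w_i+t\lambda_i)\Big).
\]
At $t=t_s$, the coordinate labeled by $J_s$ dominates all others as $L\to\infty$. So $H_L(Lt_s)\to V_{J_s}$, and Lemma \ref{visits} applies.
\end{pf}

Both inequalities of Theorem \ref{jacobi} are thus established.

\end{document}
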